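\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Weak KAM solutions without a priori estimates]
{Time periodic weak KAM solutions without a priori estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf Keywords:} weak KAM solution, time periodic Lagrangian,
Peierls barrier, Aubry set, static class.}

\begin{abstract}
We give a short proof of the theorem of Contreras, Iturriaga and
S\'anchez-Morgado on the existence and classification of the weak KAM
solutions of a time periodic Lagrangian. One elementary lemma on rerouting
curves replaces all the regularity estimates, and the Euler-Lagrange flow
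need not be complete.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix a compact connected Riemannian manifold $M$ without boundary and a $C^2$
function $L:TM\times\R\to\R$. We require three of the four conditions of
Mather~\cite{M}:
\begin{enumerate}
\item {\it Convexity}. The second derivative $L_{vv}$ is positive definite.
\item {\it Superlinearity}. $L(q,v,t)/|v|\to\infty$ uniformly as
$|v|\to\infty$.
\item {\it Periodicity}. $L$ has period $1$ in $t$.
\end{enumerate}
The fourth, completeness of the Euler-Lagrange flow, is not assumed. Note that
$L$ is bounded below, and is bounded on each set $\{|v|\le R\}$.

Write $X=M\times\mS^1$, where $\mS^1=\R/\mathbb Z$. A {\it curve} is a locally
absolutely continuous map $\ga$ from a nondegenerate interval to $M$, and
$\bar\ga(t)$ stands for $(\ga(t),[t])\in X$. A curve $\ga:[a,b]\to M$ goes from
$\bar\ga(a)$ to $\bar\ga(b)$ and has {\it duration} $b-a$. It is {\it closed}
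if $\bar\ga(a)=\bar\ga(b)$, in which case its duration is an integer. The
{\it critical value} is the real number
$$
c=-\inf_{\ga\text{ closed}}\ \frac1{b-a}\int_a^bL(\ga,\dot\ga,t)\,dt .
$$
It is the least constant for which the {\it action}
$$
A(\ga)=\int_a^b\big(L(\ga,\dot\ga,t)+c\big)\,dt
$$
is nonnegative on every closed curve. For $x,y\in X$, the
{\it action potential} and the {\it Peierls barrier} are
\begin{align*}
\Phi(x,y)&=\inf\{A(\ga):\ga\text{ from $x$ to $y$}\},\\
h(x,y)&=\sup_{T>0}\ \inf\{A(\ga):\ga\text{ from $x$ to $y$, of duration}\ge T\}.
\end{align*}
In~\cite{CIS} these three objects are denoted by $c(L)$, $\Phi_c$ and $h_c$.

A real function $u$ on a subset of $X$ is {\it dominated} if
$u(y)-u(x)\le\Phi(x,y)$ for all $x,y$ in that subset. No continuity is
required. A curve $\ga$ {\it realizes} $u:X\to\R$ if
$$
u(\bar\ga(b))-u(\bar\ga(a))=A(\ga|_{[a,b]})
$$
for all $a<b$ in its domain. A dominated $u:X\to\R$ is a
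{\it backward weak KAM solution}, in the sense of Fathi~\cite{Fa1}, if each
point of $X$ is the endpoint $\bar\ga(t)$ of a curve $\ga:(-\infty,t]\to M$
which realizes $u$. Using curves $\ga:[t,\infty)\to M$ instead gives the
{\it forward} solutions. The two sets of solutions are denoted by $\cS^-$
and $\cS^+$ respectively.

The {\it Aubry set} is $\cA=\{p\in X:h(p,p)=0\}$. It is partitioned into
{\it static classes}, with $p$ and $z$ in the same class when
$\Phi(p,z)+\Phi(z,p)=0$. Fix a set $\bA\subset\cA$ which meets each class
exactly once.

\begin{theorem}\label{main}
The Aubry set is not empty. For every dominated $f:\bA\to\R$ and every
$x\in X$, the extrema
$$
u_f(x)=\min_{p\in\bA}\big(f(p)+h(p,x)\big),\qquad
v_f(x)=\max_{p\in\bA}\big(f(p)-h(x,p)\big)
$$
are finite and attained. The maps $f\mapsto u_f$ and $f\mapsto v_f$ are
bijections from the set of dominated functions on $\bA$ onto $\cS^-$ and
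$\cS^+$ respectively. In particular, solutions of both kinds exist.
\end{theorem}

For smooth Lagrangians with complete flow this is the main theorem of
Contreras, Iturriaga and S\'anchez-Morgado~\cite[Theorem~7]{CIS}. For the
autonomous case see Fathi~\cite{Fa1,Fa2} and Contreras~\cite{C}. The other
results of~\cite{CIS}, on smooth subsolutions and on the regularity of
solutions, are neither used nor reproved here.

The proof in~\cite{CIS} starts from Mather's a priori bound on the speed of
minimizers, which rests on their regularity and on completeness. It then needs
that $h$ is finite, that $h(z,\cdot)$ is a solution, that solutions are
uniformly Lipschitz, that $\Phi$ is continuous at Aubry points, that
semistatic curves accumulate on $\cA$, and that an infimum of solutions is a
solution. The shortest alternative we know applies discrete weak KAM theory to
the time-one minimal action; see Bernard~\cite{B1}, Bernard and
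Buffoni~\cite{BB}, Zavidovique~\cite{Z} and the appendix of~\cite{DFIZ}. That
theory starts from a continuous cost, and for a Lagrangian the continuity is
again derived from the a priori bound. This is spelled out in
\cite[\S2]{Ch}, where Charfi extends the formula to solutions which are not
periodic. Without completeness, minimizers may have unbounded
speed~\cite{BM}.

We avoid continuity altogether. Its role in these proofs is to pass to the
limit when the endpoints of a sequence of curves converge. Lemma~\ref{detour}
makes the curves pass through one and the same point, at a vanishing cost, so
that no such limit has to be taken. The theorem follows from three
applications of this lemma (lemmas~\ref{nonempty}, \ref{ray}
and~\ref{aubry}). The Euler-Lagrange equation and the Lax-Oleinik operator do
not appear. We quote only Tonelli's compactness theorem, which the proofs
above also need, and the almost everywhere differentiability of absolutely
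continuous curves.

Several ingredients are borrowed. The defect of a curve, defined in
section~\ref{potential}, is a standard device. Looking for Aubry points in the
remote past of a minimizing curve goes back to Ma\~n\'e~\cite{Ma} and
Fathi~\cite{Fa2}. Short connecting arcs are used in \cite[Lemma~16]{CIS},
with speeds controlled by Mather's bound, and the reduction to one point per
static class is as in~\cite{CIS}. Working at a time of finite derivative is
familiar from Tonelli's partial regularity theory (see~\cite{BM}). Our
contribution is the observation that one such time, on a limit curve, can
replace all the estimates.

\section{The action potential}\label{potential}

We use Tonelli's theorem in the following form, which does not require
completeness; see \cite[\S2 and Appendix~1]{M}, and also~\cite{B2}.

\begin{lemma}[Tonelli]\label{tonelli}
For $a<b$ and $K\in\R$, the set of curves $\ga:[a,b]\to M$ with $A(\ga)\le K$
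is compact in the uniform topology. In particular, $A$ attains its minimum
among the curves on $[a,b]$ with prescribed endpoints.
\end{lemma}

Translating time by an integer changes neither the action of a curve nor its
endpoints in $X$. Hence a curve ending at a point of $X$ can be concatenated
with any curve starting there.

\begin{lemma}\label{basic}\quad
\begin{enumerate}
\item $\Phi$ is bounded, and so is every dominated function.
\item $\Phi(z,y)\le\Phi(z,x)+\Phi(x,y)$; that is, each $\Phi(z,\cdot)$ is
dominated.
\item If $p\in\cA$, then $h(p,\cdot)=\Phi(p,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two points of $X$ are joined by a geodesic of $M$ with duration in $[1,2)$
and speed at most $\operatorname{diam}M$. These geodesics have action at most
some constant $K$. Closing up an arbitrary curve with one of them shows that
its action is at least $-K$. Thus $|\Phi|\le K$, which gives item~1.
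Concatenation gives item~2, and also the second inequality in
$$
\Phi(p,x)\le h(p,x)\le h(p,p)+\Phi(p,x).
$$
Item~3 follows.
\end{proof}

Given a dominated $u:X\to\R$, define the {\it defect} of $\ga:[a,b]\to M$ by
$$
D(\ga)=A(\ga)+u(\bar\ga(a))-u(\bar\ga(b)).
$$
It is nonnegative and additive under concatenation, so it does not increase
when $\ga$ is restricted. On closed curves it equals the action. A curve
realizes $u$ exactly when all its compact arcs have defect zero.

\begin{lemma}\label{detour}
Let $u:X\to\R$ be dominated. Let $\ga_k$ be curves with $D(\ga_k)\to0$, whose
domains contain a fixed closed interval $I$ of length one. After passing to a
subsequence and modifying the $\ga_k$ in the interior of $I$, we can arrange
that all of them pass through the same point at the same interior time
$\tau\in I$, and that still $D(\ga_k)\to0$.
\end{lemma}

\begin{proof}
We have $A(\ga_k|_I)\le D(\ga_k)+2\sup|u|$. By lemma~\ref{tonelli} we may
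assume that $\ga_k|_I$ converges uniformly to a curve $\eta$. Choose an
interior time $\tau$ at which $\eta$ is differentiable, and set
$$
R=|\dot\eta(\tau)|+2,\qquad
\e_k=\tfrac1k+\max_{s\in I}d\big(\ga_k(s),\eta(s)\big).
$$
Then $\e_k\to0$, and for large $k$
$$
d\big(\ga_k(\tau\pm\e_k),\eta(\tau)\big)
\le\e_k+d\big(\eta(\tau\pm\e_k),\eta(\tau)\big)\le R\,\e_k .
$$
So we can replace $\ga_k$ on $[\tau-\e_k,\tau+\e_k]$ by two geodesic segments
of speed at most $R$ which meet at $\eta(\tau)$ at time $\tau$. This adds at
most
$$
2\e_k\Big(\max_{|v|\le R}L-\min L\Big)
$$
to the action. Since the endpoints are unchanged, the same is true of the
defect.
\end{proof}

\section{Weak KAM solutions}

For a dominated $u:X\to\R$, let $Z(u)$ be the set of $x\in X$ for which there
is a sequence of curves ending at $x$, with durations tending to infinity and
defects tending to zero. We first derive the theorem from
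lemmas~\ref{nonempty}, \ref{ray} and~\ref{aubry} below, whose proofs use only
section~\ref{potential}.

\bigskip
\noindent{\bf Proof of theorem~\ref{main}:}

Dominated functions exist by lemma~\ref{basic}. Applying
lemmas~\ref{nonempty}, \ref{ray} and~\ref{aubry} in turn to one of them
produces a point of $\cA$.

Let $f:\bA\to\R$ be dominated, and put
$$
u(x)=\inf_{p\in\bA}\big(f(p)+h(p,x)\big).
$$
By lemma~\ref{basic} we may write $\Phi$ for $h$ here, and $u$ is finite and
dominated. On $\bA$ we have $u\ge f$ because $f$ is dominated, and $u\le f$
because $h(p,p)=0$. Thus $u|_\bA=f$.

Given $x\in X$ and $k\ge1$, choose $p\in\bA$ with $u(p)+h(p,x)<u(x)+1/k$. By
the definition of $h$, some curve from $p$ to $x$ has duration at least $k$
and defect less than $1/k$. Hence $Z(u)=X$. Now lemma~\ref{ray} shows that
$u\in\cS^-$, and lemma~\ref{aubry} shows that the infimum is attained. So
$f\mapsto u_f$ is a well defined map into $\cS^-$, and it is injective because
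$u_f|_\bA=f$.

Conversely, let $u\in\cS^-$ and $f=u|_\bA$. Domination gives $u\le u_f$, and
lemma~\ref{aubry} gives $u\ge u_f$. The map is therefore onto.

For forward solutions we reverse time. The Lagrangian
$\check L(q,v,t)=L(q,-v,-t)$ satisfies our hypotheses, and its integral along
$s\mapsto\ga(-s)$ equals that of $L$ along $\ga$. Writing
$r(q,[t])=(q,[-t])$, we get
$$
\check c=c,\qquad\check\Phi(ry,rx)=\Phi(x,y),\qquad\check h(ry,rx)=h(x,y).
$$
Hence $r\bA$ represents the static classes of $\check L$. The involution
$g\mapsto-g\circ r$ carries the functions on $\bA$ dominated for $L$ onto the
functions on $r\bA$ dominated for $\check L$, and it carries $\cS^+(L)$ onto
$\cS^-(\check L)$. Since
$$
-\min_{p\in\bA}\big(-f(p)+\check h(rp,rx)\big)
=\max_{p\in\bA}\big(f(p)-h(x,p)\big),
$$
the backward statement for $\check L$ is the forward statement for $L$.
\qed

\bigskip
In the remaining lemmas $u:X\to\R$ is an arbitrary dominated function.

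\begin{lemma}\label{nonempty}
The set $Z(u)$ is not empty.
\end{lemma}

\begin{proof}
For an integer $k\ge1$, let $\delta_k\ge0$ be the infimum of the defects of
the curves defined on $[-k,0]$. Take a closed curve $\ga$ of duration $N$ and
extend it to $\R$ with period $N$. The arc over $[0,kN]$ is closed, so its
defect is $kA(\ga)$. It splits into $N$ arcs of duration $k$ starting at
integer times, and therefore
$$
A(\ga)/N\ge\delta_k/k .
$$
By the definition of $c$, the infimum of the left side over closed curves is
zero. Thus $\delta_k=0$, and there are curves $\ga_k:[-k,0]\to M$ with
$D(\ga_k)\to0$.

Apply lemma~\ref{detour} with $I=[-1,0]$. The arcs $\ga_k|_{[-k,\tau]}$ then
show that the common point $\bar\ga_k(\tau)$ belongs to $Z(u)$.
\end{proof}

\begin{lemma}\label{ray}
Every $x\in Z(u)$ is the endpoint of a curve $\ga:(-\infty,t]\to M$ which
realizes $u$.
\end{lemma}

\begin{proof}
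Write $x=(q,[t])$. Take curves $\ga_k$ as in the definition of $Z(u)$,
translated so as to end at time $t$. For large $k$ their domains contain
$I=[t-2,t-1]$. By lemma~\ref{detour} we may assume that $\bar\ga_k(\tau)=y$
for all $k$, with $\tau\le t-1$.

The arcs before time $\tau$ show that $y\in Z(u)$. The arcs
$\ga_k|_{[\tau,t]}$ go from $y$ to $x$ and their defects tend to zero. So a
curve of least action on $[\tau,t]$ from $y$ to $x$, which exists by
lemma~\ref{tonelli}, has defect zero.

Repeat the construction from $y$ and $\tau$, and continue indefinitely. Each
step goes back at least one unit of time, so the arcs of defect zero obtained
in this way form a curve on $(-\infty,t]$ which realizes $u$.
\end{proof}

\begin{lemma}\label{aubry}
If $x$ is the endpoint of a curve $\ga:(-\infty,t]\to M$ which realizes $u$,
then $u(x)=u(p)+h(p,x)$ for some $p\in\bA$.
\end{lemma}

\begin{proof}
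Apply lemma~\ref{detour} to the curves $\ga_k(s)=\ga(s-k)$, $s\in[t-1,t]$,
which have defect zero. We obtain a point $z\in X$ with the following
property. For each $\e>0$, infinitely many of the arcs
$\ga|_{[t-k-1,\,t-k]}$ can be replaced by arcs through $z$, with the same
domain and endpoints and with defect less than $\e$.

Make this replacement for two indices $k<l$. The new curve goes from $z$ to
$z$ in time $l-k$, and then on to $x$, with total defect less than $2\e$.
Since $l-k$ can be arbitrarily large,
$$
0\le h(z,z)\le2\e\qquad\text{and}\qquad u(z)+\Phi(z,x)\le u(x)+2\e .
$$
The point $z$ does not depend on $\e$. Hence $z\in\cA$ and
$u(z)+\Phi(z,x)\le u(x)$.

Let $p\in\bA$ be in the static class of $z$. By domination and
lemma~\ref{basic},
\begin{align*}
u(x)\le u(p)+h(p,x)&\le u(z)+\Phi(z,p)+\Phi(p,z)+\Phi(z,x)\\
&=u(z)+\Phi(z,x)\le u(x).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

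\bibitem{BM} J. Ball, V. Mizel,
{\it One-dimensional variational problems whose minimizers do not satisfy the
Euler-Lagrange equation}, Arch. Rational Mech. Anal. {\bf 90} (1985),
325--388.

\bibitem{B1} P. Bernard,
{\it The dynamics of pseudographs in convex Hamiltonian systems},
J. Amer. Math. Soc. {\bf 21} (2008), 615--669.

\bibitem{B2} P. Bernard,
{\it Young measures, superposition and transport},
Indiana Univ. Math. J. {\bf 57} (2008), 247--275.

\bibitem{BB} P. Bernard, B. Buffoni,
{\it Weak KAM pairs and Monge-Kantorovich duality},
Adv. Stud. Pure Math. {\bf 47-2} (2007), 397--420.

\bibitem{Ch} S. Charfi,
{\it Representation of global viscosity solutions for Tonelli Hamiltonians},
arXiv:2503.16035.

\bibitem{C} G. Contreras,
{\it Action potential and weak KAM solutions},
Calc. Var. Partial Differential Equations {\bf 13} (2001), 427--458.

\bibitem{CIS} G. Contreras, R. Iturriaga, H. S\'anchez-Morgado,
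{\it Weak solutions of the Hamilton-Jacobi equation for time periodic
Lagrangians}, arXiv:1307.0287.

\bibitem{DFIZ} A. Davini, A. Fathi, R. Iturriaga, M. Zavidovique,
{\it Convergence of the solutions of the discounted equation: the discrete
case}, Math. Z. {\bf 284} (2016), 1021--1034.

\bibitem{Fa1} A. Fathi,
{\it Th\'eor\`eme KAM faible et th\'eorie de Mather sur les syst\`emes
lagrangiens}, C. R. Acad. Sci. Paris S\'er. I {\bf 324} (1997), 1043--1046.

\bibitem{Fa2} A. Fathi,
{\it Solutions KAM faibles conjugu\'ees et barri\`eres de Peierls},
C. R. Acad. Sci. Paris S\'er. I {\bf 325} (1997), 649--652.

\bibitem{Ma} R. Ma\~n\'e,
{\it Lagrangian flows: the dynamics of globally minimizing orbits},
Bol. Soc. Brasil. Mat. {\bf 28} (1997), 141--153.

\bibitem{M} J. Mather,
{\it Action minimizing invariant measures for positive definite Lagrangian
systems}, Math. Z. {\bf 207} (1991), 169--207.

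\bibitem{Z} M. Zavidovique,
{\it Discrete and continuous weak KAM theory: an introduction through
examples and its applications to twist maps}, arXiv:2308.06356.

\end{thebibliography}

\end{document}
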